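\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of the aspirality criterion]{A short proof of the aspirality criterion for separable subgroups of $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that a finitely generated subgroup of a $3$-manifold group is separable exactly when its generalized spirality character is trivial. We give a short proof of this theorem at full strength. To show that separable subgroups are aspiral, we count the orbits of one element on coset spaces. For the converse, we enlarge all vertex and edge groups of the subgroup simultaneously, using one integer parameter and one ping-pong argument.
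\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a group $G$ is \emph{separable} if it is an intersection of finite index subgroups, and $G$ is \emph{LERF} if each of its finitely generated subgroups is separable. For the fundamental group of a manifold, separability is the condition under which compact subsets of a covering space embed in finite covers \cite{Sco}.

The groups of Seifert manifolds \cite{Sco} and of hyperbolic $3$-manifolds \cite{Wise,Agol2} are LERF. The property can be lost when such manifolds are glued along tori \cite{BKS,NW,Sun1}. Rubinstein and Wang \cite{RW} found a numerical obstruction to separability for horizontal surfaces in graph manifolds. Liu \cite{Liu} extended it to the spirality character of an essential closed surface in a closed aspherical $3$-manifold, and proved that it is the only obstruction. Sun then defined the \emph{generalized spirality character} of an arbitrary finitely generated subgroup. The subgroup is called \emph{aspiral} if this character is trivial; we recall the definition in Section \ref{spirality}. The purpose of this paper is to give a new proof of Sun's main theorem.

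\begin{theorem}[{\cite[Theorem 1.3]{Sun2}}]\label{main}
Let $M$ be a compact, orientable, irreducible, $\partial$-irreducible $3$-manifold. Assume that its torus decomposition is nontrivial and that it is not a $\mathrm{Sol}$ manifold. Let $H<\pi_1(M)$ be finitely generated and of infinite index. Then $H$ is separable if and only if it is aspiral.
\end{theorem}

As in \cite{Sun2}, the theorem determines which of these groups are LERF.

\begin{corollary}[{\cite[Theorem 1.2]{Sun2}}]\label{lerf}
For $M$ as above, $\pi_1(M)$ is LERF if and only if every decomposition torus is adjacent to a piece with a boundary component of genus at least $2$.
\end{corollary}

We outline the proof of Theorem \ref{main} and compare it with the original.

For ``separability implies aspirality'', Sun minimizes two complexities over finite covers in order to embed a surface properly in a submanifold of a finite cover. We construct no covers for this purpose. If $\gamma\in H$ has spirality $|q/p|$, we find an element $a$ for which the Baumslag--Solitar relation $a^q\gamma=\gamma a^p$ holds at certain cosets. Separability forces it to hold on a set of cosets of $H$ that is invariant under $a$ and $\gamma$. On that set $a$ has a finite, nonzero number $\nu$ of infinite orbits. The conjugate permutations $a^p$ and $a^q$ have $|p|\nu$ and $|q|\nu$ infinite orbits, so $|p|=|q|$.

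For ``aspirality implies separability'', Sun constructs finite covers of the pieces in five separate cases, assembles them by induction along a spanning tree, and then corrects them along the remaining edges. We choose all edge groups first, by the single formula \eqref{Ke}. One ping-pong argument then supplies the vertex groups, and no induction or correction is needed.

Several ideas come from earlier work. Lemma \ref{relation} is an algebraic form of Liu's partial dilatations \cite[Section 3]{Liu}. Applying separability to conjugates of elements of $H$ is a device of \cite[Section 4]{Sun2}, and the coprimality step in Section \ref{onlyif} is classical for Baumslag--Solitar groups (see \cite{Mol}). The plan of enlarging $H$ to the group of a finite semi-cover is that of Przytycki--Wise \cite{PW}, Liu and Sun; for embedded surfaces, \cite{PW} also works with one highly divisible integer. Our ping-pong argument is a Klein--Maskit combination \cite{Mas}, which takes the place of the combination theorem of Mart\'inez-Pedroza \cite{MP} in those papers. The gluing in Section \ref{if} is the folding argument of Stallings and Bass \cite{Bass}. The new points are the orbit count in Section \ref{onlyif} and the uniform construction in Section \ref{local}. No lemma of \cite{Sun2} or \cite{Liu} is assumed.

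Section \ref{pre} states the background results that we quote. Section \ref{spirality} describes the spirality character on the Bass--Serre tree and makes a reduction by a finite cover. Section \ref{onlyif} proves the ``only if'' part of Theorem \ref{main}, and Sections \ref{local} and \ref{if} prove the ``if'' part. Section \ref{last} deduces Corollary \ref{lerf}.

\section{Preliminaries}\label{pre}

Throughout, $M$ and $H$ are as in Theorem \ref{main}, and $G=\pi_1(M)$.

\subsection{Separable subgroups}

We use three standard facts. If $L$ is a separable subgroup, then any finite set disjoint from $L$ is disjoint from some finite index subgroup containing $L$. If $G'<G$ has finite index, then $L$ is separable in $G$ if and only if $L\cap G'$ is separable in $G'$. Virtually free groups are LERF \cite{Hall}.

\subsection{The torus decomposition and its tree}

Let $X$ be the Bass--Serre tree of the torus decomposition of $M$. For a vertex or edge $x$ of $X$, let $G_x$ be its stabilizer and put $H_x=H\cap G_x$. Edge stabilizers are isomorphic to $\Z^2$. We call a vertex \emph{Seifert} or \emph{hyperbolic} according to the type of its piece. Each hyperbolic piece is given a geometrically finite structure whose cusps are exactly its boundary tori \cite{Thu}. Every vertex group $G_v$ is LERF \cite{Sco,Wise,Agol2}. See \cite{AFW} for this background.

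\begin{theorem}[Wilton--Zalesskii]\label{efficient}
Let $v_1,\dots,v_k$ be vertices of $X$, and let $D_i<G_{v_i}$ be finite index subgroups. Then $G$ has a finite index normal subgroup $N$ such that $N\cap G_{v_i}<D_i$ for all $i$.
\end{theorem}

For closed $M$ this is part of \cite[Theorem A]{WZ}. The general case follows by capping off the boundary, as in \cite[Section 6.3]{Sun2}. Glue a figure-eight knot exterior to each torus of $\partial M$, and a compact hyperbolic manifold with connected geodesic boundary to each other component. The caps are acylindrical and atoroidal, so hyperbolic pieces remain atoroidal. Hence each piece of $M$ lies $\pi_1$-injectively in a piece of the resulting closed irreducible manifold. The group of the larger piece is LERF, so it has a finite index subgroup that meets $G_{v_i}$ in $D_i$. Now the closed case applies.

A \emph{core} is an $H$-invariant subtree $Y\subset X$ such that $H\backslash Y$ is finite. Since $H$ is finitely generated, every finite subgraph of $X$ lies in a core. If a vertex $v$ is not in $Y$, then $H_v$ fixes the first edge on the path from $v$ to $Y$. Therefore \emph{a core contains every vertex $v$ for which $H_v$ is nonabelian}. All the groups $H_v$ are finitely generated, because $H$ and the groups $H_e$ are.

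\subsection{Subgroups of hyperbolic and Seifert pieces}

Let $v$ be a hyperbolic vertex. By tameness and the covering theorem \cite{Agol1,CG,Can}, $H_v$ is either geometrically finite or virtually fibered. In the second case we call $v$ \emph{fibered}. The piece then has finite volume and $H_v$ is the group of a compact surface. Its orientation preserving subgroup $S_v$ is the fiber group of a finite cover of the piece that fibers over the circle. After passing to a cyclic cover, the monodromy preserves each boundary circle of the fiber. Let $T_v<G_v$ be the group of such a cover. Here $H_e\cong\Z$ for every edge $e$ at $v$.

A Seifert vertex $v$ is called \emph{fibered} if $H_v$ contains no nontrivial power of the regular fiber. This combines the virtually fibered and partially fibered cases of \cite{Sun2}. (The twisted $I$-bundle over the Klein bottle has two Seifert fibrations. We require the condition for one of them, and use that one.) Let $h$ be a nontrivial power of the regular fiber, let $S_v$ be the centralizer of $h$ in $H_v$, and put $T_v=S_v\times\langle h\rangle$.

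In both cases $[H_v:S_v]\le 2$, $T_v\cap H=S_v$ and $T_v/S_v\cong\Z$. Moreover, for every edge $e$ at $v$,
\begin{equation}\label{T}
H_e<S_v,\qquad T_v=S_v\,(T_v\cap G_e),\qquad\text{and hence}\quad T_v\cap G_e\cong H_e\times\Z .
\end{equation}
Let $T_v^{(n)}$ be the subgroup of index $n$ in $T_v$ that contains $S_v$. It is another admissible choice of $T_v$, and any two choices have a subgroup of this form in common.

For geometrically finite subgroups we need the usual cusp neighborhoods on the sphere at infinity. Let $Q$ be a geometrically finite subgroup of a torsion-free discrete group $\Delta<\mathrm{PSL}_2(\C)$. Let $P$ be a finite union of $Q$-orbits of parabolic fixed points of $\Delta$. For one point $p$ in each orbit, choose a coordinate with $p=\infty$. The stabilizer $Q_p$ acts on $\C$ by translations; let $V_p\subset\C$ be their real span. Put
$$U_p=\{z\in\C : \operatorname{dist}(z,V_p)>\rho\},\qquad U_{qp}=qU_p\quad(q\in Q).$$

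\begin{lemma}\label{cusps}
If $\rho$ is large, the sets $U_p$, $p\in P$, are pairwise disjoint and contain no point of $P$.
\end{lemma}

\begin{proof}
By Beardon--Maskit \cite{BM} (see also \cite[Chapter VI]{Mas}), a limit point of $Q$ is either conical, or a rank two parabolic point, or a doubly cusped rank one parabolic point. A parabolic fixed point of $\Delta$ is not conical for $\Delta$, hence not for $Q$. Let $\Omega(Q)$ be the domain of discontinuity, and let $\rho$ be large. If $Q_p$ is trivial, then $p\in\Omega(Q)$, and $U_p$ embeds in the surface $\Omega(Q)/Q$ as a punctured disc about the image of $p$. If $Q_p$ has rank one, then $U_p/Q_p$ embeds in this surface as a pair of punctured discs about two punctures. If $Q_p$ has rank two, then $U_p$ is empty. Distinct orbits give distinct points and punctures, and these finitely many discs shrink to their centers as $\rho\to\infty$.
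\end{proof}

\section{The generalized spirality character}\label{spirality}

\subsection{The character on the tree}

Let $F\subset X$ be the forest consisting of the fibered vertices and of the edges $e$ between them with $H_e\cong\Z$. For an edge $e$ of $F$ with endpoint $v$, put
$$d(v,e)=[G_e:T_v\cap G_e].$$
Replacing $T_v$ by $T_v^{(n)}$ multiplies every $d(v,e)$ by $n$. So the ratios $d(v,e)/d(v,e')$ do not depend on the choice of $T_v$, and they are $H$-invariant. For a twisted $I$-bundle over the Klein bottle the ratio is always $1$, since the two edges at $v$ have the same stabilizer.

\begin{definition}\label{defs}
Suppose $\gamma\in H$ preserves a component $C$ of $F$ that has an edge. Choose a path $e_0,v_1,e_1,\dots,v_r,e_r=\gamma e_0$ in $C$, where $v_i$ is an endpoint of both $e_{i-1}$ and $e_i$. The \emph{spirality} of $\gamma$ on $C$ is
\begin{equation}\label{s}
s(\gamma)=\prod_{i=1}^r\frac{d(v_i,e_{i-1})}{d(v_i,e_i)} .
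\end{equation}
The subgroup $H$ is \emph{aspiral} if $s(\gamma)=1$ for all such $C$ and $\gamma$.
\end{definition}

Since $C$ is a tree and backtracking does not change the product, \eqref{s} depends only on $e_0$ and $e_r$. By $H$-invariance of the ratios, $s$ is independent of $e_0$ and is a homomorphism from the stabilizer of $C$ in $H$ to $\Q_+^\times$. For $v\in C$ it is trivial on $S_v$, because $S_v<T_v$. It is then trivial on $H_v$, because $\Q_+^\times$ is torsion-free. Thus these homomorphisms combine to give a character of $H_1(H\backslash F;\Z)$.

This is the definition of \cite[Section 3]{Sun2}, read in the tree. The almost fibered surface $\Phi(H)$ of that paper is glued from surfaces with groups $H_v$, for $v$ fibered, along circles with groups $H_e$, for $e$ in $F$. Its dual graph is a subgraph of $H\backslash F$ that contains every cycle. At a Seifert vertex, with $h$ the regular fiber, $d(v,e)$ is the intersection number of $h$ with a generator of $H_e$. At a hyperbolic vertex, $d(v,e)$ is the degree with which a boundary torus of the mapping torus covers a boundary torus of the piece. So the factors in \eqref{s} are Sun's numbers $s_\delta$, and his character is the composition of ours with the surjection $H_1(\Phi(H);\Z)\to H_1(H\backslash F;\Z)$.

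\subsection{Passing to a finite cover}

\begin{lemma}\label{cover}
Let $M'$ be a finite cover of $M$ with group $G'$, and let $H'=H\cap G'$. Then $H$ is aspiral in $G$ if and only if $H'$ is aspiral in $G'$.
\end{lemma}

\begin{proof}
The tree of $M'$ is obtained from $X$ by erasing the vertices of valence two at which a twisted $I$-bundle lifts to $T^2\times I$. Such a vertex is fibered whenever its edges have $H_e\cong\Z$, and it contributes the factor $1$ to \eqref{s}. So we may compute in $X$, where $H$ and $H'$ have the same forest $F$.

At each fibered vertex choose $T'_v<T_v$, and let $m_v$ be the index of the image of $T'_v$ in $T_v/S_v$. By \eqref{T} we have $[T_v\cap G_e:T'_v\cap G_e]=m_v[H_e:H'_e]$, so
$$d'(v,e)=m_v\cdot d(v,e)\cdot\frac{[H_e:H'_e]}{[G_e:G'_e]} .$$
The first factor depends only on $v$, and the last only on the $H'$-orbit of $e$. Both cancel in \eqref{s}. Hence $s'$ is the restriction of $s$ to a finite index subgroup, and the lemma follows because $\Q_+^\times$ is torsion-free.
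\end{proof}

Theorem \ref{efficient} gives a finite index normal subgroup $G'<G$ such that $G'\cap G_v$ is contained in
\begin{itemize}
\item the edge group, if the piece is a twisted $I$-bundle over the Klein bottle;
\item the group of a cover $\Sigma\times S^1$ with $\Sigma$ orientable, for the other Seifert pieces;
\item $T_v$, for one vertex in each $H$-orbit of fibered hyperbolic vertices.
\end{itemize}
There are finitely many orbits of the last kind, since their groups $H_v$ are nonabelian. Neither separability nor aspirality is affected by passing to $G'$ and $H\cap G'$. \emph{From now on we may therefore assume that every Seifert piece is a product $\Sigma\times S^1$ with $\Sigma$ orientable and $\chi(\Sigma)<0$, and that $S_v=H_v$ for every fibered vertex $v$.}

All vertex groups now have a common description. Let $Z_v$ be generated by the regular fiber if $v$ is Seifert, and let it be trivial if $v$ is hyperbolic. Then $Z_v$ is central in $G_v$, and $G_v/Z_v$ is a torsion-free discrete subgroup of $\mathrm{PSL}_2(\C)$. In the Seifert case it is Fuchsian of finite area. The edges $e$ at $v$ correspond equivariantly to distinct parabolic fixed points $p_e$, and $G_e$ is the stabilizer of $p_e$ in $G_v$. Finally, $Z_v\cap Z_w=1$ for adjacent vertices $v$ and $w$, by minimality of the torus decomposition.

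\section{Separable subgroups are aspiral}\label{onlyif}

Suppose that $s(\gamma)\ne1$. Since $s$ is trivial on vertex stabilizers, $\gamma$ translates along a line $\dots,v_0,e_0,v_1,e_1,\dots$ in $F$, say with $\gamma e_i=e_{i+r}$ and $r\ge1$. Each $H_{v_i}$ is nonabelian, because $H_{e_{i-1}}$ and $H_{e_i}$ map to nontrivial parabolic groups with different fixed points. Put
$$R=\langle H_{v_1},\dots,H_{v_r}\rangle<H .$$

\begin{lemma}\label{relation}
There are an element $a\in G_{e_0}$ of infinite order modulo $H_{e_0}$, and coprime integers $p,q$ with $|q/p|=s(\gamma)$, that have the following property. Let $G$ act on a set on the right, and let $x$ be a point fixed by $R$. Then for all $k\in\Z$ the point $xa^k$ is fixed by $R$, and
\begin{equation}\label{BS}
x\,a^{qk}\gamma=x\,\gamma\,a^{pk}.
\end{equation}
\end{lemma}

\begin{proof}
Take $a_0\in G_{e_0}$ of infinite order modulo $H_{e_0}$. Suppose that $a_0,\dots,a_{i-1}$ have been chosen. Replace them all by a common power so that $a_{i-1}\in T_{v_i}$. By \eqref{T} there is $a_i\in G_{e_i}$ such that
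\begin{equation}\label{transport}
a_{i-1},\,a_i\in T_{v_i}\qquad\text{and}\qquad H_{v_i}a_{i-1}=H_{v_i}a_i .
\end{equation}
This condition is preserved under common powers, since $H_{v_i}$ is normal in $T_{v_i}$. We thus obtain $a_0,\dots,a_r$ satisfying \eqref{transport} for $1\le i\le r$.

Write $|a_i|=[G_{e_i}:H_{e_i}\langle a_i\rangle]$. If $a_{i-1}$ and $a_i$ map to $m\in T_{v_i}/H_{v_i}\cong\Z$, then $|a_{i-1}|=|m|\,d(v_i,e_{i-1})$ and $|a_i|=|m|\,d(v_i,e_i)$. Hence $|a_0|/|a_r|=s(\gamma)$.

The elements $a_0$ and $\gamma^{-1}a_r\gamma$ have infinite order in the rank one abelian group $G_{e_0}/H_{e_0}$. So there are coprime nonzero integers $p,q$ such that $a_0^p$ and $\gamma^{-1}a_r^q\gamma$ agree in this group up to torsion. After one more common power they agree exactly, that is,
$$\gamma a_0^p\gamma^{-1}\in H_{e_r}a_r^q .$$
Comparing indices gives $|p|\,|a_0|=|q|\,|a_r|$, so $|q/p|=s(\gamma)$. Put $a=a_0$.

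If $x$ is fixed by $R$, then \eqref{transport} gives $xa_0^k=xa_1^k=\dots=xa_r^k$. This point is fixed by every $H_{v_i}$ with $1\le i\le r$, since $a_i$ normalizes $H_{v_i}$. Finally $H_{e_r}<R$, so $x\gamma a^{pk}\gamma^{-1}=xa_r^{qk}=xa^{qk}$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
Assume that $H$ is separable and that $s(\gamma)\neq 1$ as above. Put $\Gamma=\langle R,a,\gamma\rangle$.

\smallskip
\textbf{Claim.} $gRg^{-1}<H$ for every $g\in\Gamma$.
\smallskip

Let $G'$ be a finite index subgroup containing $H$, and let $x\in G'\backslash G$ be the trivial coset. It is fixed by $R$ and by $\gamma$. Let $O=x\langle a\rangle$ and $n=|O|$. By \eqref{BS}, $\gamma$ maps $x\langle a^q\rangle$ bijectively onto $x\langle a^p\rangle$, so $\gcd(n,q)=\gcd(n,p)$. As $p$ and $q$ are coprime, both numbers equal $1$, and therefore $O\gamma=O$. By Lemma \ref{relation}, $R$ fixes $O$ pointwise. So $O$ is $\Gamma$-invariant, and $R$ fixes $xg$ for all $g\in\Gamma$. This says that $gRg^{-1}<G'$. Intersecting over all $G'$ proves the claim.

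\smallskip
Now let $\Gamma$ act on $\Omega=\{Hg:g\in\Gamma\}\subset H\backslash G$. By the claim, $R$ acts trivially. So by \eqref{BS}, the elements $a^q$ and $a^p$ are conjugate as permutations of $\Omega$.

Next we show that $\langle a\rangle$ has finitely many orbits in $\Omega$. Let $g\in\Gamma$. By the claim, $H$ contains the $g$-conjugates of $H_{v_1}$ and of $H_{v_0}=\gamma^{-1}H_{v_r}\gamma$. Thus $H_{gv_0}$ and $H_{gv_1}$ are nonabelian, and the edge $ge_0$ lies in any given core. It follows that $\Gamma$ is covered by finitely many double cosets $HgG_{e_0}$. Since $H_{e_0}\langle a\rangle$ has finite index in $G_{e_0}$, it has finitely many orbits in $\Omega$. These are orbits of $\langle a\rangle$, because $H_{e_0}<R$ acts trivially.

Let $\nu<\infty$ be the number of infinite orbits of $\langle a\rangle$ in $\Omega$. The orbit of the coset $H$ is infinite, so $\nu\ge1$. The conjugate permutations $a^q$ and $a^p$ have $|q|\nu$ and $|p|\nu$ infinite orbits. Hence $s(\gamma)=|q/p|=1$, a contradiction.
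\end{proof}

\section{Finite index subgroups of the edge and vertex groups}\label{local}

In this section $H$ is aspiral and $Y$ is a fixed core. For a vertex $v$ that is not fibered we put $T_v=T_v^{(n)}=H_v$. All subgroups below are chosen for one vertex or edge in each $H$-orbit and then extended by conjugation. This is consistent, because the subgroup attached to $x$ always contains $H_x$.

\subsection{Edge groups}

Aspirality is used only in the following lemma.

\begin{lemma}\label{match}
The groups $T_v$ can be chosen so that $T_v\cap G_e=T_w\cap G_e$ for every edge $e=[v,w]$ of $F\cap Y$.
\end{lemma}

\begin{proof}
Label the oriented edge $e=[v,w]$ by $d(w,e)/d(v,e)$. By aspirality, the product of the labels along any closed path in the finite graph $H\backslash(F\cap Y)$ is $1$. So there are positive integers $f(v)$, constant on $H$-orbits, with $f(v)d(v,e)=f(w)d(w,e)$ on all these edges. Replace each $T_v$ by $T_v^{(f(v))}$.

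Now $(T_v\cap G_e)/H_e$ and $(T_w\cap G_e)/H_e$ are infinite cyclic subgroups of equal index in $G_e/H_e$, which is the product of $\Z$ and a finite group. Hence they have generators that differ by a torsion element. Replace each $T_v$ by $T_v^{(m)}$, where $m\geq 1$ annihilates the torsion of all these groups $G_e/H_e$.
\end{proof}

Let $e=[v,w]$ be any edge of $Y$, and put $B_e=(T_v\cap G_e)(T_w\cap G_e)$. Each of $H_e$, $T_v\cap G_e$ and $T_w\cap G_e$ is a direct factor of $B_e$. Indeed, if one endpoint is not fibered, this follows from \eqref{T}. If $e$ lies in $F$, it follows from \eqref{T} and Lemma \ref{match}. In the remaining case both endpoints are fibered and $H_e=1$. Then both are Seifert, and the two subgroups lie in $Z_v$ and $Z_w$, which intersect trivially.

Choose a finite index subgroup $A_e<G_e$ that has $B_e$ as a direct factor. For $n\ge1$ define
\begin{equation}\label{Ke}
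K_e=H_e\,A_e^n ,
\end{equation}
where $A^n$ denotes the group of $n$-th powers in an abelian group $A$. Then $K_e$ has finite index in $G_e$. For either endpoint $v$ of $e$ there is a subgroup $\Lambda_{v,e}$, independent of $n$, such that
\begin{equation}\label{split}
A_e=(T_v\cap G_e)\times\Lambda_{v,e},\qquad\text{and hence}\qquad K_e=(T_v^{(n)}\cap G_e)\times\Lambda_{v,e}^n .
\end{equation}

\subsection{Vertex groups}

\begin{proposition}\label{vertex}
Let $v$ be a vertex of $Y$, and let $E$ be the set of edges of $Y$ at $v$. For all large $n$ there is a finite index subgroup $K_v<G_v$, containing $H_v$ and every $K_e$ with $e\in E$, such that
\begin{equation}\label{fold}
k\in K_v,\quad e\in E,\quad ke\in E\quad\Longrightarrow\quad k\in H_vK_e .
\end{equation}
\end{proposition}

\begin{proof}
The set $E$ is a finite union of $H_v$-orbits. Write $T=T_v^{(n)}$. By \eqref{T} and \eqref{split}, $T\subset H_vK_e$ for every $e\in E$. If $v$ is hyperbolic and fibered, then $T$ has finite index in $G_v$, every $\Lambda_{v,e}$ is trivial, and we take $K_v=T$.

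In every other case, $H_v<T<H_vZ_v$, the group $T\cap Z_v$ has finite index in $Z_v$, and the image $Q$ of $H_v$ in $\mathrm{PSL}_2(\C)$ is geometrically finite. Apply Lemma \ref{cusps} to $Q$ and the points $p_e$, $e\in E$. We obtain $\rho$ and sets $U_e=U_{p_e}$, none of which depend on $n$.

Consider a representative $e$ of an orbit, in the coordinate with $p_e=\infty$. The image of $G_e$ is a discrete group of translations, and the subspace $V_e=V_{p_e}$ is spanned by the image of $H_e$. If an element of $\Lambda_{v,e}$ translates along $V_e$, then it has a power in $H_eZ_v$, hence a power in $T_v\cap G_e$, and so it is trivial. Thus $\Lambda_{v,e}$ acts freely and discretely on $\C/V_e$. By \eqref{split}, for all large $n$ every element of $K_e\setminus T$ moves $V_e$ by more than $2\rho$. Consequently, for all $e\in E$,
\begin{equation}\label{ping}
\text{each element of $K_e\setminus T$ maps the complement of $U_e\cup\{p_e\}$ into $U_e$.}
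\end{equation}

Let $L$ be the subgroup generated by $T$ and the groups $K_e$, $e\in E$. We first prove \eqref{fold} for $k\in L$. Since $T<H_vZ_v$ permutes the groups $K_e$ by conjugation, we can write
$$k=t\,r_m\cdots r_1,\qquad t\in T,\quad r_j\in K_{f_j},\quad f_j\in E .$$
If $m$ is minimal, then $r_j\notin T$ and $f_j\ne f_{j+1}$ for all $j$. Suppose that $e,ke\in E$ and $k\notin TK_e$. If $f_1=e$, delete $r_1$; this does not change the point $kp_e$. At least one letter $r_j$ remains, and the rightmost one has $f_j\ne e$. Apply the letters to $p_e$ in turn. By \eqref{ping} and Lemma \ref{cusps} we get $p_{ke}=kp_e\in tU_{f_m}=U_{tf_m}$, which contradicts Lemma \ref{cusps}. Hence $k\in TK_e\subset H_vK_e$.

It remains to enlarge $L$ to a finite index subgroup. Let $e_1,\dots,e_l$ represent the $H_v$-orbits in $E$. Each set $\{k\in G_v:ke_i=e_j\}$ is a finite union of left cosets of $K_{e_i}$. The group $L$ is finitely generated and $G_v$ is LERF. So some finite index subgroup $K_v$ containing $L$ misses an element of each of these cosets that is not contained in $L$. It then misses the whole coset. Therefore any element of $K_v$ that takes an edge of $E$ into $E$ lies in $L$, and \eqref{fold} follows.
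\end{proof}

\section{Aspiral subgroups are separable}\label{if}

We will use twice that a locally injective map from a connected graph to a tree is injective.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
Let $H$ be aspiral and let $g\in G\setminus H$. Choose an edge $e_0$ and a core $Y$ containing $e_0$ and $ge_0$, and carry out the construction of Section \ref{local}. Writing $A_{e_0}=H_{e_0}\times\Lambda$, we have $HK_{e_0}=H\Lambda^n$. Since $H\cap\Lambda=1$, the coset $Hg$ contains at most one element of $\Lambda$, and that element is nontrivial. So $g\notin HK_{e_0}$ for all large $n$. Fix such an $n$ for which Proposition \ref{vertex} also holds at a vertex of each $H$-orbit in $Y$. We now have an $H$-equivariant family of finite index subgroups $K_x<G_x$, one for each vertex and edge $x$ of $Y$.

\medskip
\textbf{Step I. Gluing the groups $K_x$.}
The action on $Y$ expresses $H$ as a graph of groups over $H\backslash Y$. Enlarge each group $H_x$ in it to $K_x$. Let $K$ be the fundamental group of the new graph of groups, which is finitely generated, and let $Y^+$ be its Bass--Serre tree. There are natural homomorphisms $H\to K\to G$ and equivariant maps $Y\to Y^+\to X$, whose compositions are the inclusions. So we may regard $H<K$ and $Y\subset Y^+$. Then $K\backslash Y^+=H\backslash Y$, and the stabilizer in $K$ of $x\in Y$ is $K_x$.

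The edges of $Y^+$ at a vertex $v\in Y$ are the $K_v$-translates of the edges of $Y$ at $v$. Suppose that $e,e'$ are edges of $Y$ at $v$, that $k\in K_v$, and that $ke$ and $e'$ have the same image in $X$. By \eqref{fold}, $k\in hK_e$ for some $h\in H_v$, so $ke=he=e'$ already in $Y^+$. Thus $Y^+\to X$ is locally injective, hence injective. The kernel of $K\to G$ therefore acts trivially on $Y^+$. It lies in some $K_v$, and so it is trivial.

We may now regard $K<G$ and $Y^+\subset X$. If $g$ were in $K$, the edges $e_0$ and $ge_0$ of $Y$ would lie in one $K$-orbit, hence in one $H$-orbit. This would give $g\in HK_{e_0}$. So $g\notin K$.

\medskip
\textbf{Step II. A virtually free quotient.}
By Theorem \ref{efficient}, there is a finite index normal subgroup $N<G$ with $N\cap G_v<K_v$ for a vertex of each $H$-orbit in $Y$. Since $N$ is normal and $Y^+=KY$, we have $N\cap G_v<K$ for every vertex $v$ of $Y^+$.

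Let $W$ be generated by the groups $N\cap G_v$ for all vertices $v$ of $X$. It is normal in $G$ and generated by vertex stabilizers, so $W\backslash X$ is a tree \cite[I.5.4]{Ser}. The group $N/W$ acts freely on this tree. Hence $G/W$ is virtually free, and its finitely generated subgroup $KW/W$ is separable. So $KW$ is a separable subgroup of $G$ that contains $H$, and it suffices to show that $g\notin KW$.

For each vertex $v$ of $Y^+$ we have $W\cap G_v<K$. Therefore the map
$$(K\cap W)\backslash Y^+\longrightarrow W\backslash X$$
is locally injective, hence injective. Suppose that $g=wk$ with $w\in W$ and $k\in K$. The edges $ge_0$ and $ke_0$ of $Y^+$ lie in one $W$-orbit, so $ge_0=w'ke_0$ for some $w'\in K\cap W$. Then $w'^{-1}w\in W\cap G_{ke_0}<K$. It follows that $g\in K$, contrary to Step I.
\end{proof}

\section{LERF $3$-manifold groups}\label{last}

For completeness we include Sun's deduction of Corollary \ref{lerf}. Here $M$ is the original manifold, without the reduction of Section \ref{spirality}.

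\begin{proof}[Proof of Corollary \ref{lerf}]
A piece with a boundary component of genus at least $2$ is hyperbolic of infinite volume, so its vertices are never fibered. If every decomposition torus is adjacent to such a piece, then $F$ has no edges, whatever $H$ is. Every finitely generated subgroup of infinite index is then aspiral, and it is separable by Theorem \ref{main}.

Otherwise, some decomposition torus has only pieces with toroidal boundary on its two sides. Gluing them along this torus gives a non-geometric irreducible manifold with empty or toroidal boundary, whose group embeds in $\pi_1(M)$. The group of such a manifold is not LERF \cite{NW,Sun1}, so neither is $\pi_1(M)$.
\end{proof}

A free product is LERF exactly when its factors are \cite{Bur}. Cutting along spheres and discs therefore extends the classification to all compact orientable $3$-manifolds, as in \cite{Sun2}.

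\end{document}
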